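\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Partial transversals in $T(k)$-families of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of convex sets in $\R^D$ has property $T(k)$ if every $k$ of its members are met by a common hyperplane. Katchalski and Liu showed in 1980 that a planar $T(k)$-family has a line missing only a small fraction of its members. Holmsen placed the worst-case fraction between $1/(k-1)$ and $(2+o(1))\frac{\ln k}{k}$. We determine it asymptotically in every dimension $D\ge 2$: it is $(D-1+o(1))\frac{\ln k}{k}$. In the plane we show, moreover, that at most $k^2\ln k$ weighted lines achieve this guarantee for every member of the family. We treat the question as an edge-covering problem, and prove the last result by a method of Aharoni, Holzman and Zerbib based on Peleg's theorem for products of simplices. The extremal examples are geometric realizations of $d$-interval hypergraphs.
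\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{family} in this paper is a finite non-empty collection of non-empty compact convex sets in $\R^D$, where $D\ge2$, with repetitions allowed. A \emph{transversal} of a family is a hyperplane meeting all its members. The family has \emph{property $T(k)$} if every subfamily of size at most $k$ has a transversal. We write $\alpha_D(k)$ for the largest $\alpha$ such that every family $\F$ in $\R^D$ with property $T(k)$ has a hyperplane meeting at least $\alpha|\F|$ of its members. Allowing repetitions does not affect this number. Indeed, by compactness, the copies of a set can be enlarged slightly and made distinct without any subfamily acquiring a transversal.

There is no Helly theorem for transversals: for no $k$ does $T(k)$ force a transversal of the whole family, even in the plane. However, it comes close to doing so:

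\begin{theorem}[Katchalski and Liu \cite{KL80}]\label{t:KL}
$\alpha_2(k)\to1$ as $k\to\infty$.
\end{theorem}

This raised the problem of determining $\alpha_2(k)$. It was taken up by Eckhoff \cite{E08} and then by Holmsen, whose bounds are, to our knowledge, the best published ones:

\begin{theorem}[Holmsen \cite{H10}]\label{t:holmsen}
For every $k\ge3$,
\[
\Big(\frac{2}{k(k-1)}\Big)^{1/(k-2)}\le\alpha_2(k)\le\frac{k-2}{k-1}.
\]
\end{theorem}

Thus $1-\alpha_2(k)$ lies between $\frac1{k-1}$ and $(2+o(1))\frac{\ln k}{k}$, and its order of magnitude was left open. For general $D$, a theorem of Alon and Kalai \cite{AK} gives $\alpha_D(k)>0$ when $k\ge D+1$. The restriction to hyperplanes matters: for lines in $\R^3$ no positive fraction can be guaranteed, however large $k$ is \cite{AKMM}.

Our main result solves the problem asymptotically, in all dimensions.

\begin{theorem}\label{t:main}
For every fixed $D\ge2$, as $k\to\infty$,
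\[
\alpha_D(k)=1-\frac{(D-1)\ln k+O(\ln\ln k)}{k}.
\]
\end{theorem}

For $D=2$ this improves both estimates of Theorem \ref{t:holmsen} for large $k$: one by a factor of $\ln k$ and the other by a factor of $2$, measured in terms of $1-\alpha_2(k)$. The two inequalities that make up Theorem \ref{t:main} are the following. Implicit constants, and the meaning of ``large $k$'', depend only on $D$.

\begin{theorem}\label{t:upper}
For large $k$, every family in $\R^D$ with property $T(k)$ has a hyperplane that misses at most a $\frac{(D-1)\ln k+2\ln\ln k}{k}$ fraction of its members.
\end{theorem}

\begin{theorem}\label{t:lower}
For large $k$, there is a family in $\R^D$ with property $T(k)$ such that every hyperplane misses at least a $\frac{(D-1)\ln k-(2D+1)\ln\ln k-O(1)}{k}$ fraction of its members.
\end{theorem}

A second line of work asks for a few lines that together serve \emph{all} the members of a planar family. Eckhoff \cite{E73} showed that under $T(4)$ there are two lines whose union meets every member. McGinnis and Zerbib \cite{MZ}, using the KKM theorem, showed that under $T(3)$ three lines suffice. We prove that the asymptotically optimal fraction can be guaranteed in this stronger sense as well.

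\begin{theorem}\label{t:plane}
For large $k$, let $\F$ be a planar family with property $T(k)$. Then there are at most $k^2\ln k$ lines, carrying non-negative weights of sum $1$, such that for every $K\in\F$ the lines missing $K$ have total weight at most $\frac{\ln k+3\ln\ln k}{k}$.
\end{theorem}

By averaging, Theorem \ref{t:plane} implies the planar case of Theorem \ref{t:upper}, up to the coefficient of $\ln\ln k$. So by Theorem \ref{t:lower} its main term is optimal. In the other direction, Theorem \ref{t:upper} and linear programming duality give a suitable system of weighted lines, but they do not bound the number of lines independently of $|\F|$.

Our approach to Theorem \ref{t:plane} comes from the work of Aharoni, Holzman and Zerbib \cite{AHZ} on edge-covers in $d$-interval hypergraphs. The vertex set of such a hypergraph consists of $d$ disjoint unit intervals, and an edge is the union of one subinterval from each. These authors parametrize the partitions of the unit intervals into $n$ cells by a product of simplices, and use a theorem of Peleg \cite{P} to find a balanced partition. This gives a fractional edge-cover in a finite auxiliary hypergraph. Rounding it by Lov\'asz's theorem \cite{L} gives, under their hypothesis, an edge-cover of size at most $(1+\ln d)n$. We follow the same steps in the proof of Theorem \ref{t:plane}, partitioning the space of lines. The quantity $n\ln d$ also governs Theorem \ref{t:lower}, where we realize $d$-interval hypergraphs by convex sets, with $d$ close to $n^{D-1}$.

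In Section \ref{sec:covers} we translate property $T(k)$ into the language of edge-covers, and illustrate the translation by a short proof of Theorem \ref{t:KL}. Section \ref{sec:tools} collects the topological and combinatorial tools. Theorems \ref{t:plane} and \ref{t:upper} are proved in Section \ref{sec:proofs}. Section \ref{sec:tight} contains the construction for Theorem \ref{t:lower}, and ends with the questions that remain open.

\section{Transversals and edge-covers}\label{sec:covers}

Write points of $\R^D$ as $x=(x',x_D)$. We identify $z=(a,b)\in\R^{D-1}\times\R$ with the non-vertical hyperplane $x_D=\langle a,x'\rangle+b$, and call $a$ its \emph{slope}. For a compact convex set $K$ let
\[
U_K(a)=\max_{x\in K}\,(x_D-\langle a,x'\rangle),\qquad L_K(a)=\min_{x\in K}\,(x_D-\langle a,x'\rangle).
\]
The function $U_K$ is convex, $L_K$ is concave, and both are continuous. The hyperplane $(a,b)$ meets $K$ if and only if $L_K(a)\le b\le U_K(a)$. Hence the non-vertical hyperplanes missing $K$ fill two convex regions, one above the graph of $U_K$ and one below the graph of $L_K$.

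Suppose that $\F$ has property $T(k)$, and choose a transversal for each subfamily of size at most $k$. After a rotation none of these finitely many hyperplanes is vertical, so they all lie in some box $Q\subseteq\R^D$. (A \emph{box} is a product of non-degenerate closed intervals.) We call such a box \emph{admissible}.

Consider the hypergraph on $Q$ that has one edge for each $K\in\F$, consisting of the hyperplanes in $Q$ that miss $K$. Admissibility says that it has no edge-cover of size at most $k$. On the other hand, if every hyperplane misses at least $\e|\F|$ members, then giving weight $1/(\e|\F|)$ to each edge yields a fractional edge-cover of total weight $1/\e$. Our problem is therefore to compare integral and fractional edge-covers. Looking only at slopes already gives Theorem \ref{t:KL}.

\begin{observation}\label{o:warm}
$1-\alpha_2(k)\le\sqrt{8/k}$.
\end{observation}

\begin{proof}
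Let $\F$ be a planar family with property $T(k)$ and admissible box $Q$, and suppose that every line misses more than $\e|\F|$ members, where $\e>0$. Given a slope $a$, let $b$ be the least number such that $U_K(a)\le b$ for at least $\frac\e2|\F|$ members. Fewer than $\frac\e2|\F|$ members have $U_K(a)<b$, so more than $\frac\e2|\F|$ have $L_K(a)>b$. Thus $a$ belongs to the set
\[
I(K,K')=\{a : U_K(a)<L_{K'}(a)\}
\]
for at least an $\e^2/4$ fraction of the ordered pairs $(K,K')$. These sets are open intervals, since $L_{K'}-U_K$ is concave.

Cover the range of slopes of $Q$ greedily from left to right. This produces $p$ intervals that cover the range, and $p$ slopes no two of which lie in a common interval $I(K,K')$. Hence $p\le4/\e^2$. The at most $2p$ sets defining the chosen intervals have no transversal in $Q$, and so $k<8/\e^2$.
\end{proof}

This argument spends two new sets on each interval of slopes. To do better, we must let one set take part in covering many cells.

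\section{Tools for covering the space of hyperplanes}\label{sec:tools}

Let $\Delta_{n-1}$ be the simplex of non-negative vectors in $\R^n$ with coordinate sum $1$. Its points will stand both for probability distributions and for partitions of an interval into $n$ consecutive cells, listed by relative length. Let $\Pi=\Delta_{n_1-1}\times\cdots\times\Delta_{n_p-1}$, and denote by $x^i_j$ the $j$-th coordinate of $x\in\Pi$ in the $i$-th factor.

\begin{theorem}[Peleg \cite{P}; see {\cite[Section 3]{AHZ}}]\label{t:peleg}
For $1\le i\le p$ and $1\le j\le n_i$, let $B^i_j$ be a closed subset of $\Pi$ containing all the points with $x^i_j=0$. If $B^i_1\cup\cdots\cup B^i_{n_i}=\Pi$ for every $i$, then all the sets $B^i_j$ have a common point.
\end{theorem}

We use it in the following form. Part (a) is the familiar equilibrium condition of game theory, and part (b) is the balancing principle used in \cite{AHZ}.

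\begin{corollary}\label{c:peleg}
Given continuous functions $g^i_j:\Pi\to\R$, there is $x\in\Pi$ such that for every $i$:
\begin{itemize}
\item[(a)] if $x^i_j>0$ then $g^i_j(x)=\min_{j'}g^i_{j'}(x)$;
\item[(b)] if each of $g^i_1,\dots,g^i_{n_i}$ is non-negative and vanishes when the corresponding coordinate does, then $g^i_1(x)=\cdots=g^i_{n_i}(x)$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), apply Theorem \ref{t:peleg} with $B^i_j$ the set of points at which $x^i_j=0$ or $g^i_j=\min_{j'}g^i_{j'}$. For (b), if all the coordinates $x^i_j$ are positive, then all the values equal the minimum. Otherwise the minimum is $0$, and all the values are $0$.
\end{proof}

Next we need a standard form of the greedy bound of Lov\'asz \cite{L} and Stein \cite{S}. A \emph{fractional edge-cover} assigns non-negative weights to the edges of a hypergraph so that the edges through each vertex have total weight at least $1$.

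\begin{lemma}\label{l:greedy}
Let $1\le W\le p$. A hypergraph with at most $p$ vertices and a fractional edge-cover of total weight $W$ has an edge-cover of size at most $W(1+\ln(p/W))+1$.
\end{lemma}

\begin{proof}
Every set of vertices has at least a $1/W$ fraction of its elements in a single edge. So after $\lceil W\ln(p/W)\rceil$ greedy choices, at most $W$ vertices are uncovered. Cover each of them by one more edge.
\end{proof}

Finally, for $D>2$ we need a supply of test hyperplanes, each determined by few sets. We obtain it by a lexicographic sweep, as in the proof of the fractional Helly theorem \cite{KL79}. The \emph{regions} of a convex set $K$ are the two closed sets $\{(a,b):b\ge U_K(a)\}$ and $\{(a,b):b\le L_K(a)\}$. The \emph{regions} of a box $Q$ are the $2D$ closed half-spaces that are bounded by the hyperplane of a facet of $Q$ and face away from $Q$.

\begin{lemma}\label{l:sweep}
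If a family $\G$ has a transversal in the box $Q$, then it has a transversal that is the lexicographically last point in the intersection of at least one and at most $D$ regions, each belonging to $Q$ or to a member of $\G$.
\end{lemma}

\begin{proof}
The transversals in $Q$ form a compact set. Let $z=(a_0,b_0)$ be its lexicographically first point. For $K\in\G$ choose $x,y\in K$ attaining $L_K(a_0)$ and $U_K(a_0)$ respectively, and consider the half-spaces
\[
\{(a,b):b\ge x_D-\langle a,x'\rangle\},\qquad\{(a,b):b\le y_D-\langle a,y'\rangle\}.
\]
Add to all these the $2D$ half-spaces that define $Q$. Each half-space in the resulting list contains $z$, and any point common to all of them is a transversal in $Q$. So their intersection avoids the convex set $Z$ of points lexicographically smaller than $z$.

By Helly's theorem, some $D$ or fewer of the half-spaces already have no common point in $Z$. We may discard those that contain $z$ in their interior. Indeed, if the others had a common point $z'\in Z$, then the points of the segment $(z,z']$ near $z$ would lie in $Z$ and in all of the chosen half-spaces. The remaining ones have $z$ on their boundary, and there is at least one since $Z\ne\emptyset$. Reflecting in $z$, we see that $z$ is the lexicographically last point in the intersection of the opposite closed half-spaces.

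Each of these opposite half-spaces contains a region that contains $z$. For a facet of $Q$ this is clear. For $\{b\ge y_D-\langle a,y'\rangle\}$ we have $b_0=U_K(a_0)$, and the region is $\{b\ge U_K(a)\}$. The remaining case is symmetric. The point $z$ is lexicographically last in the intersection of these regions.
\end{proof}

\section{Proof of Theorems \ref{t:plane} and \ref{t:upper}}\label{sec:proofs}

{\em Proof of Theorem \ref{t:plane}:} Put
\[
\e=\frac{\ln k+3\ln\ln k}{k},\qquad q=\lceil\ln k\rceil,\qquad\sigma=\frac{\e}{q},\qquad m=k^2.
\]
For large $k$ we have $\sigma\ge1/k$, so $1/m\le\sigma^2$. Let $Q=[-M_1,M_1]\times[-M_2,M_2]$ be an admissible box. Enlarge $M_2$ so that $|U_K|$ and $|L_K|$ are less than $M_2-1$ on $[-M_1,M_1]$ for all $K\in\F$. For $t\ge0$ let $K_t=K+(\{0\}\times[-t,t])$, so that $U_{K_t}=U_K+t$ and $L_{K_t}=L_K-t$. Fix $0<\eta\le1$; at the end it will tend to $0$.

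Let $\Pi$ be the product of simplices whose points consist of the following data:
\begin{itemize}
\item a partition $-M_1=a_0\le a_1\le\cdots\le a_m=M_1$ of the range of slopes;
\item for each $j=1,\dots,m$, a partition $-M_2=b_{j,0}\le\cdots\le b_{j,q}=M_2$;
\item a probability distribution $\lambda$ on the pairs $(j,i)$ with $1\le j\le m$ and $1\le i\le q-1$;
\item a probability distribution $w$ on $\F$.
\end{itemize}
The lines $\ell_{j,i}=(a_{j-1},b_{j,i})$, $1\le i\le q-1$, are the \emph{test lines}. There are $m(q-1)\le k^2\ln k$ of them, and $\lambda$ gives them weights. Let $X$ be the random set $K_t$, where $K$ is drawn according to $w$ and, independently, $t$ is uniform in $[0,\eta]$. Let $Y$ be an independent copy of $X$, and write $A_j(b)=\Pr[U_X(a_{j-1})<b]$.

We attach a function to every coordinate of $\Pi$. To the $j$-th cell of the partition of slopes we attach
\[
g_j=\Pr\big[\,U_X(a_{j-1})<L_Y(a_{j-1})\ \text{ and }\ U_X(a_j)\ge L_Y(a_j)\,\big].
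\]
To the cell $[b_{j,i-1},b_{j,i}]$ we attach
\[
h_{j,i}=\min(A_j(b_{j,i}),\e)-\min(A_j(b_{j,i-1}),\e).
\]
To the coordinate $\lambda_{j,i}$ we attach $\Pr[\ell_{j,i}\text{ misses }X]$. To the coordinate $w_K$ we attach $-u_K$, where
\[
u_K=\sum_{j,i}\lambda_{j,i}\Pr\nolimits_t[\ell_{j,i}\text{ misses }K_t].
\]
All these functions are continuous on $\Pi$, because $t$, and the sum of two independent copies of $t$, have continuous distribution functions. From now on we fix a point of $\Pi$ given by Corollary \ref{c:peleg}.

The functions $g_j$ are non-negative and vanish when their cell has length $0$, so they are all equal. For given $X$ and $Y$, the slopes $a$ with $U_X(a)<L_Y(a)$ form an interval. Hence the events defining the $g_j$ are disjoint, and
\begin{equation}\label{e:g}
g_j\le1/m\le\sigma^2\qquad\text{for all }j.
\end{equation}
Likewise, for each $j$ the numbers $h_{j,1},\dots,h_{j,q}$ are equal. Their sum is $\e$, since $A_j(-M_2)=0$ and $A_j(M_2)=1$. Hence
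\begin{equation}\label{e:h}
A_j(b_{j,i})=i\sigma\qquad\text{for all }j\text{ and }1\le i\le q-1.
\end{equation}
Finally, let
\[
v=\sum_Kw_Ku_K=\sum_{j,i}\lambda_{j,i}\Pr[\ell_{j,i}\text{ misses }X].
\]
Part (a) of Corollary \ref{c:peleg}, applied to $\lambda$ and to $w$, gives
\begin{equation}\label{e:v}
\Pr[\ell_{j,i}\text{ misses }X]\ge v\ \text{ for all }j,i,\qquad u_K\le v\ \text{ for all }K\in\F.
\end{equation}

We will show that $v<\e$. The following claim passes from the test lines to all the lines in $Q$.

\begin{claim}\label{cl:cells}
If $v\ge\e$, then $Q$ is the union of at most $mq$ closed cells such that, for each cell, with probability at least $\e-3\sigma$ all the lines in the cell miss $X$.
\end{claim}

\begin{proof}
Fix $j$ with $a_{j-1}<a_j$, and write $a=a_{j-1}$, $a'=a_j$, $b_i=b_{j,i}$. We divide the strip $[a,a']\times[-M_2,M_2]$ into $q$ cells. For $1\le i\le q-1$ let
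\[
\varphi_i(c)=\Pr[\,U_X(a)<b_i\ \text{ and }\ U_X(a')\ge c\,].
\]
This function is continuous and non-increasing. By \eqref{e:h}, $\varphi_i(-M_2)=i\sigma\ge\sigma$, while $\varphi_i(M_2)=0$. Let $c_i$ be the least $c\in[-M_2,M_2]$ with $\varphi_i(c)\le\sigma$. Then $\varphi_i(c_i)=\sigma$. Since $\varphi_i\le\varphi_{i+1}$, we also have $c_i\le c_{i+1}$. Put $c_0=-M_2$ and $c_q=M_2$. For $0\le i\le q$, let $S_i$ be the segment joining $(a,b_i)$ to $(a',c_i)$. Our cells are the possibly degenerate trapezoids between consecutive segments.

Let $1\le i\le q-1$. If $U_X(a)<b_i$ and $U_X(a')<c_i$, then by convexity the graph of $U_X$ over $[a,a']$ lies strictly below $S_i$. Therefore
\begin{equation}\label{e:below}
\Pr[U_X\text{ is strictly below }S_i]\ge A_j(b_i)-\varphi_i(c_i)=(i-1)\sigma.
\end{equation}
Next, let $\psi_i=\Pr[L_Y(a)>b_i\text{ and }L_Y(a')\le c_i]$. If this event and the event defining $\varphi_i(c_i)$ both occur, then so does the event defining $g_j$. By independence and \eqref{e:g}, $\sigma\psi_i\le\sigma^2$, so $\psi_i\le\sigma$. By \eqref{e:h} and \eqref{e:v},
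\[
\Pr[L_X(a)>b_i]\ge v-i\sigma\ge\e-i\sigma.
\]
The concavity of $L_X$ now gives
\begin{equation}\label{e:above}
\Pr[L_X\text{ is strictly above }S_i]\ge\e-(i+1)\sigma.
\end{equation}
The lower bounds in \eqref{e:below} for $i=0$ and in \eqref{e:above} for $i=q$ are negative, so they hold as well.

All the lines in the cell between $S_{i-1}$ and $S_i$ miss $X$ if $U_X$ is strictly below $S_{i-1}$, and also if $L_X$ is strictly above $S_i$. These two events are disjoint because $L_X\le U_X$. Their probabilities add up to at least $(i-2)\sigma+\e-(i+1)\sigma=\e-3\sigma$.
\end{proof}

Suppose that $v\ge\e$. Form an auxiliary hypergraph $\Gamma$ whose vertices are the cells of Claim \ref{cl:cells}. It has an edge $e_K$ for each $K\in\F$, consisting of the cells all of whose lines miss $K$. A line missing $K_t$ misses $K$. So the weights $w_K/(\e-3\sigma)$ form a fractional edge-cover of $\Gamma$, of total weight
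\[
W=\frac1{\e-3\sigma}=\frac{k}{\ln k+3\ln\ln k-O(1)}.
\]
We have $mq/W=O(k\ln^2k)$. By Lemma \ref{l:greedy}, $\Gamma$ has an edge-cover of size at most
\[
k\cdot\frac{\ln k+2\ln\ln k+O(1)}{\ln k+3\ln\ln k-O(1)}+1,
\]
which is at most $k$ for large $k$. The corresponding members of $\F$ have no transversal in $Q$, contradicting admissibility.

Hence $v<\e$. Since $K_t\subseteq K_\eta$, it follows from \eqref{e:v} that for every $K\in\F$ the test lines meeting $K_\eta$ have total weight at least $1-\e$.

Now let $\eta\to0$ along a sequence on which the test lines and their weights converge, and on which, for each $K$, the set of indices of the test lines meeting $K_\eta$ is constant. The limits of these lines meet $K$. Thus the limit lines and weights are as required. \hfill$\square$

\medskip

In higher dimensions we take the vertices of the auxiliary hypergraph from a random sample, in the manner of Clarkson and Shor \cite{CS}. The rounding is also random: most of the cover is chosen at random, and the vertices left over are covered one at a time.

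\medskip

{\em Proof of Theorem \ref{t:upper}:} Let $\F$ have property $T(k)$ and admissible box $Q$. Put $\e=\frac{(D-1)\ln k+2\ln\ln k}{k}$, and suppose that every hyperplane misses more than $\e|\F|$ members. Draw $K_1,\dots,K_{3k}$ from $\F$ uniformly and independently. Together with $Q$, these sets have $6k+2D$ labelled regions.

Let $J$ range over the non-empty sets of at most $D$ labels. There are at most $(6k+2D)^D=O(k^D)$ of them. Let $z(J)$ be the lexicographically last point in the intersection of the regions labelled by $J$, if there is such a point. Say that $J$ is \emph{alive at time $t$} if $z(J)$ exists and meets $K_1,\dots,K_t$. The hyperplane $z(J)$ depends on at most $D$ of the sampled sets, and the others are independent of it. Hence $J$ is alive at time $t$ with probability at most $(1-\e)^{t-D}$.

Let $s=k-\lfloor k/\ln k\rfloor$. Then $\e(s-D)=(D-1)\ln k+2\ln\ln k-O(1)$, so the expected number of sets $J$ alive at time $s$ is $O(k/\ln^2k)$. The expected number alive at time $3k$ is $O(k^{D-3(D-1)})=O(1/k)$. By Markov's inequality, for large $k$ there is a sample in which at most $k-s$ sets $J$ are alive at time $s$, and none is alive at time $3k$.

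Let $\G$ consist of $K_1,\dots,K_s$ and, for each $J$ alive at time $s$, one sampled set missed by $z(J)$. Then $|\G|\le k$, so $\G$ has a transversal in $Q$. All members of $\G$ belong to the sample, so by Lemma \ref{l:sweep} some $z(J)$ is a transversal of $\G$. This $J$ is alive at time $s$, and therefore $\G$ contains a set missed by $z(J)$. This is a contradiction. \hfill$\square$

\section{Is the logarithm necessary?}\label{sec:tight}

We now show that the loss in rounding really occurs, by proving Theorem \ref{t:lower}. Let $H(d,n)$ be the complete $d$-partite hypergraph with sides of size $n$; an edge consists of one vertex from each side. Think of each side as the $n$ equal cells of a unit interval. Then the edges become $d$-intervals, and the edge-covers are the sets of these $d$-intervals that cover all $d$ unit intervals.

We first represent $H(d,n)$ by convex subsets of a box, at the cost of a few auxiliary sets. The point is that $O(N)$ auxiliary sets pay for $N^{D-1}$ sides. A subset $P$ of a box $Q$ is \emph{upper} (respectively \emph{lower}) if it is closed, within $Q$, under increasing (respectively decreasing) the last coordinate.

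\begin{proposition}\label{p:box}
Let $r,N,n$ be positive integers, and let $H(N^{r-1},n)=(V,E)$. There are a box $Q\subseteq\R^r$, non-empty compact convex sets $P_e\subseteq Q$ for $e\in E$, a collection $\cS$ of at most $2N(r-1)$ non-empty compact convex subsets of $Q$, and points $z_v$ in the interior of $Q$ for $v\in V$, such that:
\begin{itemize}
\item[(a)] $z_v$ lies in no member of $\cS$, and in no $P_e$ with $v\notin e$;
\item[(b)] for every $z\in Q$ lying in no member of $\cS$, there is $v\in V$ such that $z\in P_e$ for all $e\ni v$;
\item[(c)] if $r\ge2$, each $P_e$ and each member of $\cS$ is upper or lower.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=1$ take $Q=[0,1]$ and $\cS=\emptyset$. Let the sets $P_e$ be the $n$ equal closed cells of $Q$, and let the points $z_v$ be their midpoints.

Suppose we have the objects for $r$, rescaled so that $Q=[0,1]^r$. For $t=0,\dots,N-1$ let $I_t=[2t,2t+1]$, and define the affine function
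\[
f_t(y)=y^2-\big(y-2t-\tfrac12\big)^2.
\]
On $I_t$ we have $f_t>f_s$ for every $s\ne t$. Choose $M$ larger than all the values of the $|f_t|$ on $[0,2N-1]$, and let
\[
Q'=[0,2N-1]\times[0,1]^{r-1}\times[-M,M].
\]
We write points of $Q'$ as $(a,b)$, with $a=(a_1,\dots,a_r)$. Embed $N$ copies of $Q$ in $Q'$ by the affine maps
\[
\pi_t(y_1,\dots,y_r)=\big(y_1+2t,\,y_2,\dots,y_r,\,f_t(y_1+2t)\big).
\]
Given non-empty compact convex sets $P^0,\dots,P^{N-1}\subseteq Q$, let $\Lambda(P^0,\dots,P^{N-1})$ be the smallest upper subset of $Q'$ that contains the convex hull of $\bigcup_t\pi_t(P^t)$. It is compact and convex. We claim that for $y\in Q$,
\begin{equation}\label{e:lift}
\pi_t(y)\in\Lambda(P^0,\dots,P^{N-1})\iff y\in P^t.
\end{equation}
Indeed, the affine function $b-f_t(a_1)$ is zero on $\pi_t(Q)$, is positive on $\pi_s(Q)$ for $s\ne t$, and increases strictly with $b$. So its zeros in $\Lambda(P^0,\dots,P^{N-1})$ are exactly the points of $\pi_t(P^t)$.

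Regard the vertices of $H(N^r,n)$ as pairs $(t,v)$ with $v\in V$. Its edges are then sequences $e=(e_0,\dots,e_{N-1})$ of members of $E$, with $(t,v)\in e$ if and only if $v\in e_t$. Define
\[
P'_e=\Lambda(P_{e_0},\dots,P_{e_{N-1}}).
\]
Let $\cS'$ consist of the following subsets of $Q'$:
\begin{itemize}
\item $\Lambda(S,\dots,S)$ for each $S\in\cS$;
\item $\{b\le f_t(a_1)\}$ for $t=0,\dots,N-1$;
\item $\{2t+1\le a_1\le2t+2\}$ for $t=0,\dots,N-2$.
\end{itemize}
Then $|\cS'|\le|\cS|+2N$, and (c) holds. Let $z'_{(t,v)}$ be obtained from $\pi_t(z_v)$ by adding a small $\eta>0$ to the last coordinate. It lies in the interior of $Q'$.

We check (a). The first coordinate of $z'_{(t,v)}$ is interior to $I_t$, and its last coordinate exceeds the values of all the $f_s$ there. So it avoids the members of $\cS'$ of the second and third kinds. By \eqref{e:lift} and induction, $\pi_t(z_v)$ avoids the members of the first kind, and avoids every $P'_e$ with $(t,v)\notin e$. These are finitely many closed sets, so $z'_{(t,v)}$ avoids them too when $\eta$ is small.

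We check (b). Let $(a,b)\in Q'$ lie in no member of $\cS'$. Then $a_1\in I_t$ for some $t$, and $b>f_t(a_1)$. Thus $(a,b)$ lies directly above $\pi_t(y)$ for some $y\in Q$. The point $y$ lies in no $S\in\cS$, since otherwise $(a,b)\in\Lambda(S,\dots,S)$. By induction there is $v\in V$ such that $y\in P_{e'}$ for all $e'\in E$ containing $v$. It follows that $(a,b)\in P'_e$ for all $e\ni(t,v)$.
\end{proof}

Reading the points of the box as hyperplanes turns this into a statement about transversals.

\begin{proposition}\label{p:real}
Let $D\ge2$, and let $H(N^{D-1},n)=(V,E)$. There are non-empty compact convex sets $K_e\subseteq\R^D$ for $e\in E$, and a family $\A$ in $\R^D$ of size at most $4DN$, such that:
\begin{itemize}
\item[(a)] for every $v\in V$, some transversal of $\A$ meets all the sets $K_e$ with $v\notin e$;
\item[(b)] for every transversal of $\A$, there is $v\in V$ such that this transversal misses all the sets $K_e$ with $v\in e$.
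\end{itemize}
\end{proposition}

\begin{proof}
Apply Proposition \ref{p:box} with $r=D$, and rescale so that $Q=[-1,1]^D$. Identify points of $Q$ with hyperplanes as in Section \ref{sec:covers}. For each set $P$ among the $P_e$ and the members of $\cS$, we construct a compact convex set $K(P)$ that misses every hyperplane in $P$ and meets every hyperplane $z_v\notin P$.

Suppose that $P$ is upper; the other case is symmetric. Let $g(a)=\min\{b:(a,b)\in P\}$, with $g(a)=\infty$ if there is no such $b$. This is a proper lower semicontinuous convex function, so it is the supremum of its affine minorants. If $z_v=(a_v,b_v)\notin P$, then $b_v<g(a_v)$, because $P$ is upper. Hence there is an affine function $\varphi$ with $\varphi<g$ everywhere and $\varphi(a_v)=b_v$. Write $\varphi(a)=x_D-\langle a,x'\rangle$ with $x\in\R^D$. The point $x$ lies on the hyperplane $z_v$, and strictly below every hyperplane in $P$. Let $K(P)$ be the convex hull of these points, one for each $z_v\notin P$, and of the point $(0,\dots,0,-2)$. This set has the two required properties.

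Put $K_e=K(P_e)$. Let $\A$ consist of the sets $K(S)$ for $S\in\cS$, together with the $2D-1$ vertical segments
\[
\{0\}\times[-1,1]\qquad\text{and}\qquad\{\pm R\mathbf e_i\}\times[-R,R]\quad(1\le i\le D-1).
\]
Here the $\mathbf e_i$ are the unit vectors of $\R^{D-1}$. Then $|\A|\le4DN$. Since the points $z_v$ are interior to $Q$, we can take $R$ so large that each hyperplane $z_v$ meets all these segments. By Proposition \ref{p:box}(a), $z_v$ is then a transversal as required in (a).

For (b), consider a transversal of $\A$. It is not vertical, since the points $\pm R\mathbf e_i$ affinely span $\R^{D-1}$. So it has the form $(a,b)$, with $|b|\le1$ and $|b\pm Ra_i|\le R$ for all $i$. Hence it belongs to $Q$. It lies in no $S\in\cS$, since it meets $K(S)$. By Proposition \ref{p:box}(b) there is $v$ such that it lies in $P_e$, and so misses $K_e$, for every $e\ni v$.
\end{proof}

It remains to choose a nearly regular subhypergraph of $H(d,n)$ that has no small edge-cover. A random choice works, as in the lower bound for $\e$-nets of Koml\'os, Pach and Woeginger \cite{KPW}. For fixed $D$ and large $k$, put
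\[
h=(D-1)\ln k-(2D+1)\ln\ln k,\quad n=\Big\lceil\frac kh\Big\rceil,\quad N=\Big\lceil\frac n{\ln k}\Big\rceil,\quad d=N^{D-1}.
\]

\begin{lemma}\label{l:random}
There is a list of $k^2$ edges of $H(d,n)$ such that no $k$ of them form an edge-cover, and every vertex belongs to at least $\big(1-\frac1{\ln k}\big)\frac{k^2}n$ of them.
\end{lemma}

\begin{proof}
Choose the edges uniformly and independently. The degree of a vertex is binomial with mean $k^2/n\ge k$. By Chernoff's bound it is too small with probability at most $\exp(-k/(2\ln^2k))$. There are $dn\le k^D$ vertices, so the degree condition holds with probability tending to $1$.

Fix $k$ positions in the list. A given vertex is uncovered by the edges in these positions with probability
\[
p=(1-1/n)^k\ge e^{-k/(n-1)}\ge\tfrac12e^{-h}=\tfrac12k^{-(D-1)}(\ln k)^{2D+1}.
\]
Conditioning on $v$ being uncovered can only increase the probability that a given set of other vertices is covered. To see this, move each edge that contains $v$ to a uniformly random other vertex of the same side. Equivalently, conditioning on other vertices being covered can only increase the probability that $v$ is uncovered. So the $k$ edges form an edge-cover with probability at most $(1-p)^{dn}\le e^{-dnp}$.

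Since $n\ge k/((D-1)\ln k)$ and $dn\ge n^D/(\ln k)^{D-1}$, we have $dnp\ge ck\ln^2k$ for some $c=c(D)>0$. There are at most $e^{2k\ln k}$ ways to choose the positions. Hence, with probability tending to $1$, none of the choices gives an edge-cover.
\end{proof}

{\em Proof of Theorem \ref{t:lower}:} Take the sets from Proposition \ref{p:real} and the list from Lemma \ref{l:random}. Let $\F$ consist of $n$ copies of $K_e$ for each entry $e$ of the list, and $k^2$ copies of each member of $\A$. Then
\[
|\F|\le nk^2+4DNk^2=nk^2\big(1+O(1/\ln k)\big).
\]

Any $k$ members of $\F$ involve at most $k$ entries of the list, and these leave some vertex $v$ uncovered. The hyperplane given for $v$ by Proposition \ref{p:real}(a) meets all $k$ members. So $\F$ has property $T(k)$.

Now consider any hyperplane. If it misses a member of $\A$, then it misses at least $k^2$ members of $\F$. Otherwise, by Proposition \ref{p:real}(b) and the degree condition, it misses at least $(1-\frac1{\ln k})k^2$ members of $\F$. In both cases the fraction missed is at least
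\[
\frac{1-O(1/\ln k)}{n}=\frac{h-O(1)}{k},
\]
as claimed. Together with Theorem \ref{t:upper}, this also proves Theorem \ref{t:main}. \hfill$\square$

\medskip

Our results are asymptotic, and they do not determine $\alpha_D(k)$ for any particular $k$. For instance, they do not narrow the range $\frac13\le\alpha_2(3)\le\frac12$ given by Theorem \ref{t:holmsen}. The size of the second-order term in Theorem \ref{t:main} also remains open. Finally, we do not know whether Theorem \ref{t:plane} extends to $D\ge3$, with the fraction $(D-1+o(1))\frac{\ln k}{k}$ and a number of hyperplanes polynomial in $k$.

\begin{thebibliography}{99}

\bibitem{AHZ} R. Aharoni, R. Holzman, and S. Zerbib, Edge-covers in $d$-interval hypergraphs, Discrete Comput. Geom. 58 (2017), 650--662.

\bibitem{AK} N. Alon and G. Kalai, Bounding the piercing number, Discrete Comput. Geom. 13 (1995), 245--256.

\bibitem{AKMM} N. Alon, G. Kalai, J. Matou\v{s}ek, and R. Meshulam, Transversal numbers for hypergraphs arising in geometry, Adv. in Appl. Math. 29 (2002), 79--101.

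\bibitem{CS} K. L. Clarkson and P. W. Shor, Applications of random sampling in computational geometry, II, Discrete Comput. Geom. 4 (1989), 387--421.

\bibitem{E73} J. Eckhoff, Transversalenprobleme in der Ebene, Arch. Math. 24 (1973), 195--202.

\bibitem{E08} J. Eckhoff, Common transversals in the plane: the fractional perspective, European J. Combin. 29 (2008), 1872--1880.

\bibitem{H10} A. F. Holmsen, New results for $T(k)$-families in the plane, Mathematika 56 (2010), 26--34.

\bibitem{KL79} M. Katchalski and A. Liu, A problem of geometry in $\R^n$, Proc. Amer. Math. Soc. 75 (1979), 284--288.

\bibitem{KL80} M. Katchalski and A. Liu, Symmetric twins and common transversals, Pacific J. Math. 86 (1980), 513--515.

\bibitem{KPW} J. Koml\'os, J. Pach, and G. Woeginger, Almost tight bounds for $\e$-nets, Discrete Comput. Geom. 7 (1992), 163--173.

\bibitem{L} L. Lov\'asz, On the ratio of optimal integral and fractional covers, Discrete Math. 13 (1975), 383--390.

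\bibitem{MZ} D. McGinnis and S. Zerbib, Line transversals in families of connected sets in the plane, SIAM J. Discrete Math. 36 (2022), 2916--2919.

\bibitem{P} B. Peleg, Existence theorem for the bargaining set $M_1^{(i)}$, in: M. Shubik, ed., Essays in mathematical economics in honor of Oskar Morgenstern (Princeton University Press, Princeton, 1967), 53--56.

\bibitem{S} S. K. Stein, Two combinatorial covering theorems, J. Combin. Theory Ser. A 16 (1974), 391--397.

\end{thebibliography}

\end{document}
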